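\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\numberwithin{equation}{section}

\begin{document}

\title[A local limit theorem for polynomial cokernels]{A local limit theorem in the optimal range for the cokernel of a polynomial evaluated at a random $p$-adic matrix}
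\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n\times n$ random matrix over $\Z_p$ with independent entries, none of which lies in a given residue class modulo $p$ with probability above $1-\ep$. For a fixed monic polynomial $P$ and a fixed finite $\Z_p[t]/(P)$-module $G$, Cheong and Yu found the limit of the probability that $\cok(P(X))\simeq G$. We show that their formula holds with relative error tending to $0$, uniformly over all $P$ of degree $e^{o(n)}$ and all $G$ with $|G|\le(1-\ep)^{-(1-\delta)n}$, for any fixed $\delta>0$. Both exponents are optimal. The probabilities covered can be as small as $e^{-cn^2}$. We deduce convergence in total variation for polynomials of growing degree, and an asymptotic formula for the probability that $X$ modulo $p$ has corank $r$, up to the optimal linear threshold for $r$. The proof combines a sieve, a procedure that cuts structured vectors out of the dual of the cokernel, and the polynomial Freiman--Ruzsa theorem.
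\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a fixed prime and $\mathrm M_n(\Z_p)$ is the set of $n\times n$ matrices over the $p$-adic integers. Friedman and Washington \cite{FW} proved that the cokernel of a Haar-random element of $\mathrm M_n(\Z_p)$ converges in distribution to the Cohen--Lenstra measure \cite{CL}. Wood \cite{Woo} obtained the same limit for the following much larger class.

\begin{defn}
Let $0<\ep\le 1-1/p$. A random element $x$ of $\Z_p$ is \textbf{$\ep$-balanced} if $\Prob(x\equiv a \bmod p)\le1-\ep$ for all $a\in\F_p$. A random vector or matrix is \textbf{$\ep$-balanced} if its entries are independent and $\ep$-balanced. They need not be identically distributed.
\end{defn}

\begin{notn}
Let $P(t)\in\Z_p[t]$ be monic and non-constant, and let $k\in\Z_{\ge1}\cup\{\infty\}$, with the convention $p^\infty=0$. Put $R:=\Z_p[t]/(p^k,P(t))$. For $X\in\mathrm M_n(\Z_p)$, put
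\[M_X:=\cok(P(X))\otimes\Z_p/p^k\Z_p,\]
an $R$-module on which $t$ acts by $X$. Let $\bar P_1,\dots,\bar P_l$ be the distinct monic irreducible factors of $P$ modulo $p$. Write $d_j:=\deg\bar P_j$, $q_j:=p^{d_j}$ and $\F_{q_j}:=\F_p[t]/(\bar P_j)$, and let $l_d$ be the number of $j$ with $d_j>d$. For a finite $R$-module $G$, set
\[\lambda_j:=\frac{|\Ext^1_R(G,\F_{q_j})|}{|\Hom_R(G,\F_{q_j})|},\qquad \mu_R(G):=\frac1{|\Aut_R(G)|}\prod_{j=1}^l\prod_{i=1}^\infty(1-\lambda_jq_j^{-i}).\]
\end{notn}

Cheong and Yu \cite[Theorems 1.3 and 3.3]{CY} extended Wood's theorem to $M_X$: for fixed $P$, $k$, $G$ and $\ep$-balanced $X$,
\begin{equation}\label{CY}
\lim_{n\to\infty}\Prob(M_X\simeq_RG)=\mu_R(G).
\end{equation}
We ask how fast $P$ and $G$ may grow with $n$ before $\mu_R(G)$ stops being an asymptotic formula for this probability. Our main theorem is the following.

\begin{thm}\label{main}
Let $0<\delta<1$. There are $c,C>0$, depending only on $p,\ep,\delta$, with the following property. Let $X\in\mathrm M_n(\Z_p)$ be $\ep$-balanced, let $P$ and $k$ be arbitrary, and let $G$ be an $R$-module with
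\begin{equation}\label{range}
|G|\le(1-\ep)^{-(1-\delta)n}.
\end{equation}
Then for every integer $1\le d\le cn$ with $l_d\le e^{cd}$, we have
\[\bigl|\Prob(M_X\simeq_RG)-\mu_R(G)\bigr|\le C\bigl(e^{-cn/d}+l_d\,e^{-2cd}\bigr)\,\mu_R(G).\]
In particular, if $\log\deg P=o(n)$, or if $\max_jd_j=o(n)$, then
\begin{equation}\label{asymp}
\Prob(M_X\simeq_RG)=(1+o(1))\,\mu_R(G)
\end{equation}
uniformly in the range \eqref{range}.
\end{thm}

Nothing is assumed about the rank or the exponent of $G$, or about the multiplicities of the $\bar P_j$. If the $d_j$ are bounded, the relative error is exponentially small. Neither exponent in the theorem can be improved.

\begin{prop}\label{sharp} Let $k=\infty$.
\begin{enumerate}
\item Let $P(t)=t$ and $G=\Z/p^m\Z$ with $m\ge1$. There is an $\ep$-balanced $X\in\mathrm M_n(\Z_p)$ such that
\[\Prob(M_X\simeq_RG)\ge\tfrac18|G|(1-\ep)^n\mu_R(G).\]
Thus \eqref{asymp} can fail as soon as $|G|(1-\ep)^n\to\infty$.
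\item Let $\alpha>0$, and let $X_n\in\mathrm M_n(\Z_p)$ be any random matrices. There are polynomials $P_n$, square-free modulo $p$, with $\max_jd_j\le\alpha n$ and $\deg P_n\le2p^{\alpha n}$, for which $\Prob(M_{X_n}=0)-\mu_R(0)$ does not tend to $0$.
\end{enumerate}
\end{prop}

Summing Theorem \ref{main} over $G$ gives a form of \eqref{CY} that is uniform in $P$.

\begin{cor}\label{TV}
Let $k=\infty$ and let $X\in\mathrm M_n(\Z_p)$ be $\ep$-balanced. The total variation distance between $\mu_R$ and the distribution of the $R$-module $\cok(P(X))$ is at most $C\deg(P)/n$. If $P$ is square-free modulo $p$, it is at most $C\log(2\deg P)/n$. Here $C$ depends only on $p$ and $\ep$.
\end{cor}

By Proposition \ref{sharp}(2), convergence in total variation therefore holds uniformly over the $P$ of degree at most $D_n$ that are square-free modulo $p$ if and only if $\log D_n=o(n)$. At the other extreme, the case $P(t)=t$ and $k=d=1$ of Theorem \ref{main} reads as follows.

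\begin{cor}\label{rank}
If $X\in\mathrm M_n(\Z_p)$ is $\ep$-balanced and $p^r\le(1-\ep)^{-(1-\delta)n}$, then
\[\Prob(X \bmod p\text{ has corank }r)=(1+O(e^{-cn}))\,p^{-r^2}\frac{\prod_{i>r}(1-p^{-i})}{\prod_{i=1}^r(1-p^{-i})}.\]
\end{cor}

The threshold has a simple meaning here. The probability that $r$ given rows vanish can be $(1-\ep)^{rn}$, and this overtakes $p^{-r^2}$ at $p^r=(1-\ep)^{-n}$.

\begin{rmk}
We keep $\ep$ fixed, and we do not locate the transition inside the window $|G|=(1-\ep)^{-n+o(n)}$. For polynomials with repeated factors modulo $p$, we do not claim that the range $\deg P=o(n)$ in Corollary \ref{TV} is optimal.
\end{rmk}

\subsection{Related works and sources of the methods}
Shen \cite[Theorem 1.4]{She} proved that \eqref{CY} persists when $\ep$ tends to $0$ with $\ep n-\log n\to\infty$; see also Jung, Lee and Yu \cite{JLY} for $P(t)=t$. In these results $P$ and $G$ are fixed. Exponentially small error terms for related problems are due to Maples \cite{Map}, Nguyen and Wood \cite{NW}, Luh, Meehan and Nguyen \cite{LMN} and Eberhard \cite{Ebe} over finite fields, and to Lvov \cite{Lvo} over a fixed finite local ring. Those errors are additive. In the setting of Corollary \ref{rank}, an additive error $e^{-cn}$ gives an asymptotic formula only for $r=O(\sqrt n)$. Large deviations of the corank over $\mathbb R$ are studied in \cite{HKSS,SoW}. We know of no earlier result giving \eqref{asymp} for all modules of exponential size, even for $P(t)=t$.

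Like \cite{Woo,CY}, we sum over maps onto $G$ and separate the well-distributed maps from the others. Our flat maps play the role of Wood's codes. We use Lee's linearization \cite{Lee},
\begin{equation}\label{lin}
M_X\simeq_RR^n/(X-t)R^n.
\end{equation}
The passage from moments to probabilities in \S\ref{flatsec} is a truncated form of the inversion of Sawin and Wood \cite{SW}, organized by the Brun--Hooley sieve \cite{FH}. To reach the sharp constant we treat the map itself as random and reveal its coordinates in turn, an idea that goes back to Tikhomirov \cite{Tik}. The one deep input is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, used in \S\ref{boundedsec}.

\subsection{Counting isomorphisms}
We do not estimate the full $G$-moment of $M_X$. A badly distributed map is counted only on the event that it is an isomorphism. On that event we know $M_X$, so we can bound the number of lifts to $G$ of a map onto a quotient of $G$ (\S\ref{alg}). This lets us pass to a quotient on which the map is still under control, but already has enough structure to be rare (\S\ref{nonflatsec}). The estimates for such maps are proved in \S\ref{fouriersec} and \S\ref{boundedsec}.

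\section{Duality and the number of lifts}\label{alg}

Let $\T:=\mathbb Q_p/\Z_p\subset\mathbb R/\Z$. For a finite abelian $p$-group $A$, write $A^\vee:=\Hom(A,\T)$, and write $B^\perp\subset A^\vee$ for the annihilator of a subgroup $B$. The \textbf{rank} of $A$ is $\dim_{\F_p}A/pA$, and $A[p^m]$ is its $p^m$-torsion subgroup. An additive map $F:A\to\T^n$ is a tuple $(F_1,\dots,F_n)$ of elements of $A^\vee$. It is injective if and only if the $F_i$ generate the group $A^\vee$.

The Pontryagin dual of $M_X$ is the module of row vectors
\[A_X:=\{v\in\T^n:vP(X)=0,\ p^kv=0\},\qquad tv:=vX.\]
Let $G$ be a finite $R$-module and $A:=G^\vee$. We call $F:A\to\T^n$ \textbf{equivariant} if $F(ta)=F(a)X$ for all $a\in A$, that is, if
\[\sum_iX_{ij}F_i=tF_j\qquad(1\le j\le n).\]
Equivalently, the $R$-linear map $\tilde F:R^n\to G$ sending the standard basis to $F_1,\dots,F_n$ kills the columns of $X-t$. An equivariant $F$ has image in $A_X$, and it is injective if and only if $\tilde F$ is surjective. We say that $F$ \textbf{is an isomorphism} if it is an equivariant bijection onto $A_X$. Thus
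\begin{equation}\label{start}
|\Aut_R(G)|\Prob(M_X\simeq_RG)=\sum_{F\in\Hom(A,\T^n)}\Prob(F\text{ is an isomorphism}).
\end{equation}

\begin{lem}[cf.\ {\cite[\S2]{CY}}]\label{ext}
If $Z$ is the kernel of a surjection $R^n\to G$, then $|\Hom_R(Z,\F_{q_j})|=\lambda_jq_j^n$. If some $\lambda_j>1$, then $\mu_R(G)=0$ and no $M_X$ is isomorphic to $G$.
\end{lem}

\begin{proof}
The first claim follows from the exact sequence
\[0\to\Hom_R(G,\F_{q_j})\to\F_{q_j}^n\to\Hom_R(Z,\F_{q_j})\to\Ext^1_R(G,\F_{q_j})\to0.\]
If $\lambda_j>1$, then $\lambda_j$ is a positive power of $q_j$, so a factor of $\mu_R(G)$ vanishes. Also $Z$ cannot be generated by $n$ elements, so \eqref{lin} rules out $M_X\simeq_RG$.
\end{proof}

\begin{lem}\label{lifts}
Suppose that $M_X\simeq_RG$ and $|G|\le p^n$. Let $B\subset A$ be a submodule such that the $R$-module $K:=B^\perp$ is generated by $r$ elements.
\begin{enumerate}
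\item A map $B\to\T^n$ extends to at most $|G|^r$ isomorphisms $A\to A_X$.
\item If $B\supset A[p^u]$, then for any set $\mathcal P$ of subgroups of $\T^n$,
\[\#\{\text{isomorphisms }F:F(B)\in\mathcal P\}\le e^{o(n)}|p^uG|^r\,\#\{\text{equivariant injections }F_0:B\to\T^n:F_0(B)\in\mathcal P\},\]
where the $o(n)$ depends only on $p$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G':=M_{X^{\mathsf T}}$. By the Smith normal form, $G'\simeq G$ as abelian groups. For a finite $R$-module $N$, the kernel and cokernel of $X^{\mathsf T}-t$ on $N^n$ are $\Hom_R(G,N)$ and $G'\otimes_RN$. Hence
\begin{equation}\label{tensor}
|\Hom_R(N^\vee,A)|=|\Hom_R(G,N)|=|G'\otimes_RN|.
\end{equation}
Two extensions in (1) differ by an element of $\Hom_R(A/B,A_X)$. This group has size $|G'\otimes_RK|\le|G|^r$, which proves (1).

For (2), identify $A_X$ with $A$ and put $E:=\{\phi\in\End_R(A):\phi(B)\subset B\}$. Each member of $\mathcal P$ in the $\Aut_R(A)$-orbit of $B$ contributes at most $|E|$ to the count on the left, and $|\Aut_R(B)|$ to the count on the right. So it suffices to bound $|E|/|\Aut_R(B)|$.

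Since $B\supset A[p^u]$, the group $\Hom_R(B/p^uB,A)$ is a subgroup of $\End_R(B)$. Its preimage under the restriction map $E\to\End_R(B)$ is $\Hom_R(A/p^uB,A)$. Put $K':=(p^uB)^\perp=\{g\in G:p^ug\in K\}$. By \eqref{tensor},
\[\frac{|E|}{|\End_R(B)|}\le\frac{|\Hom_R(A/p^uB,A)|}{|\Hom_R(B/p^uB,A)|}=\frac{|G'\otimes_RK'|}{|G'\otimes_R(K'/K)|}.\]
The right side is the size of the image of $G'\otimes_RK$ in $G'\otimes_RK'$. As $K\subset p^uG$, its generators can be written $p^u\kappa_1,\dots,p^u\kappa_r$ with $\kappa_i\in K'$. The image is therefore $\sum_ip^uG'\otimes\kappa_i$, of size at most $|p^uG|^r$.

Finally, $\End_R(B)$ modulo its radical is a product of $\nu$ matrix algebras over finite fields, where $\nu$ is the number of isomorphism classes of indecomposable summands of $B$. So $|\Aut_R(B)|\ge4^{-\nu}|\End_R(B)|$. For every $L$, there are finitely many $\Z_p[t]$-modules of size at most $p^L$, and $B$ has at most $n/L$ larger summands. Hence $\nu=o(n)$.
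\end{proof}

\section{Reductions for Theorem \ref{main}}

\subsection{Weights and flat maps}
From now on $X$ is $\ep$-balanced, and $n$ is large in terms of $p,\ep,\delta$. The latter is no restriction, because $n\ge1/c$ in Theorem \ref{main}. The letter $c$ denotes a positive constant that may change from line to line. Unless we say otherwise, it and all implied constants depend only on $p,\ep,\delta$. Put
\[h:=-\log(1-\ep)\le\log p,\qquad\eta:=\delta h/8,\qquad u:=\lceil2/\delta\rceil.\]
An abelian $p$-group $A$ is \textbf{small} if $|A|\le e^{(1-\delta/2)hn}$, that is, if $|A|e^{-hn+\eta n}\le e^{-3\eta n}$.

\begin{notn}
For $F\in\Hom(A,\T^n)$, $1\le j\le n$ and $b\in A^\vee$, put
\[f_{F,j}(b):=|A|\Prob\Bigl(\sum_iX_{ij}F_i=b\Bigr),\qquad\rho_j(F):=|A|^{-1}\max_bf_{F,j}(b).\]
The \textbf{weight} of $F$ is $w(F):=\prod_j\rho_j(F)$, and its \textbf{excess} is $\ex(F):=|A|^nw(F)$.
\end{notn}

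For injective $F$, the weight and the excess depend only on $F(A)$. For a subgroup $B\subset A$, we have
\begin{equation}\label{mono}
\ex(F|_B)\le\ex(F)\le[A:B]^n\ex(F|_B).
\end{equation}
If $F$ is injective and $A$ has rank $s$, then some $s$ of the $F_i$ form a basis of $A^\vee/pA^\vee$. Conditioning on the other entries of the column gives Odlyzko's bound \cite{Odl},
\begin{equation}\label{odl}
\rho_j(F)\le e^{-hs}.
\end{equation}
If $A$ is a module, then $F$ is equivariant with probability at most $w(F)$, since the columns are independent. More generally, let $N\subset N'$ be groups with $[N':N]\le p$, let $t:N\to N'$ be additive, and let $F_0\in\Hom(N,\T^n)$. There are at most $p^n$ extensions of $F_0$ to $N'$, so
\begin{equation}\label{almost}
\E\,\#\{F\in\Hom(N',\T^n):F|_N=F_0\text{ and }F(ta)=F(a)X\text{ for }a\in N\}\le p^nw(F_0).
\end{equation}

Let $X'$ be an independent copy of $X$, and let $\|\cdot\|$ be the distance to $0$ in $\mathbb R/\Z$. For $v\in\T^n$, put
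\[\mathcal E_j(v):=\sum_i\E\|(X_{ij}-X'_{ij})v_i\|^2.\]
The function $\sqrt{\mathcal E_j}$ is subadditive. From $\cos2\pi z\le1-8\|z\|^2$ we get, with $\mathbf e(z):=e^{2\pi\sqrt{-1}z}$,
\begin{equation}\label{decay}
\Bigl|\E\,\mathbf e\Bigl(\sum_iX_{ij}v_i\Bigr)\Bigr|\le e^{-4\mathcal E_j(v)}.
\end{equation}
Call $v$ \textbf{low} if $\mathcal E_j(v)\le\gamma n$ for some $j$, and \textbf{very low} if $\mathcal E_j(v)\le p^{-2u}\gamma n$ for some $j$. We fix $\gamma>0$ so small that
\begin{equation}\label{few}
\text{every coset of }\T^n[p^u]\text{ contains at most }e^{\eta n}\text{ low vectors.}
\end{equation}
This is possible for the following reason. Each nonzero coordinate of a vector in $\T^n[p^u]$ contributes at least $\ep p^{-2u}$ to $\mathcal E_j$. So two vectors in one coset that are low for the same $j$ differ in at most $4\gamma p^{2u}n/\ep$ coordinates.

\begin{defn}
Let $c_0>0$ be the constant of Lemma \ref{regular} below. A map $F\in\Hom(A,\T^n)$ is \textbf{flat} if $F(a)$ is low only for $a=0$, and $|f_{F,j}(b)-1|\le e^{-c_0n}$ for all $j$ and $b$.
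\end{defn}

Flat maps are injective, and their restrictions are flat. In the next two theorems, $G$ satisfies \eqref{range}, $A=G^\vee$, and $\Pi:=|\Aut_R(G)|\mu_R(G)$.

\begin{thm}\label{flat}
Suppose that all $\lambda_j\le1$, that $1\le d\le cn$, and that $l_d\le p^d$. Then $\Pi\ge cd^{-6}$ and
\[\sum_{F\text{ flat}}\Prob(F\text{ is an isomorphism})=\bigl(1+O(e^{-cn/d}+l_de^{-cd})\bigr)\Pi.\]
\end{thm}

\begin{thm}\label{nonflat}
For every $P$ and $k$, we have $\sum_{F\text{ not flat}}\Prob(F\text{ is an isomorphism})\le e^{-cn}$.
\end{thm}

Together with \eqref{start} and Lemma \ref{ext}, these give the inequality in Theorem \ref{main}, after decreasing $c$. To deduce \eqref{asymp}, take $d=\max_jd_j$ or
\begin{equation}\label{dchoice}
d=\lceil\sqrt n+c^{-1}\log\deg P\rceil.
\end{equation}

\subsection{Proofs of Proposition \ref{sharp} and Corollary \ref{TV}}

\begin{proof}[Proof of Proposition \ref{sharp}]
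(1) Let each entry of the first row be Haar-random in $p^m\Z_p$ with probability $1-\ep$, and Haar-random in $\Z_p^\times$ otherwise. Let the other entries be Haar-random in $\Z_p$. With probability $(1-\ep)^n$ the first row is divisible by $p^m$, and then $X=\mathrm{diag}(p^m,1,\dots,1)Y$ with $Y$ Haar-random. The matrix $Y$ is invertible with probability at least $1/4$, while $\mu_R(G)\le2/|G|$.

(2) Fix $0<z\le1$. Keep each monic irreducible $f\in\F_p[t]$ with $\alpha n/2<\deg f\le\alpha n$ independently with probability $z$, and let $P$ be a monic lift of the product. Let $W\le2/\alpha$ be the number of irreducibles in this range of degrees that divide the characteristic polynomial of $X_n$ modulo $p$. The average of $\Prob(M_{X_n}=0)$ over $P$ is $\E(1-z)^W$, a polynomial in $z$ of degree at most $2/\alpha$. The average of $\mu_R(0)$ is $\prod_f(1-zg_f)$, where $g_f:=1-\prod_{i\ge1}(1-p^{-i\deg f})$. (For the empty product $P=1$, both quantities being averaged are $1$.) Since $\max g_f\to0$ and $\sum g_f\to\log2$, the second average tends to $2^{-z}$. This function is not a pointwise limit of polynomials of bounded degree.
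\end{proof}

\begin{proof}[Proof of Corollary \ref{TV}, given Theorem \ref{main}]
Let $Y\in\mathrm M_N(\Z_p)$ be Haar-random. Let $z$ be a root of $P$, and let $\mathcal O$ be the ring of integers of $\mathbb Q_p(z)$, with valuation normalized by $v(p)=1$. Then $v(\det(Y-z))=\sum_{s=1}^Nv_s$, where $v_s$ is the valuation of column $N-s+1$ in the quotient of $\mathcal O^N$ by the saturation of the span of the earlier columns. This quotient is almost surely free of rank $s$, with a basis consisting of standard vectors. Conditioning on the remaining entries gives $\Prob(v_s>\nu)\le p^{-s(\nu+1)}$ for $\nu\in\Z_{\ge0}$. Hence
\[\E\log_p|\cok(P(Y))|\le\deg P\sum_{s\ge1}(p^s-1)^{-1}\le2\deg P.\]
Letting $N\to\infty$ and using \eqref{CY}, we see that $\mu_R$ is a probability measure under which $\log_p|G|$ has mean at most $2\deg P$.

If $P$ is square-free modulo $p$, then $\mu_R$ is a product of Cohen--Lenstra measures over discrete valuation rings with residue fields $\F_{q_j}$. The same computation over these rings bounds the mean by $\sum_jd_j\sum_s(q_j^s-1)^{-1}\le4\sum_jd_j/q_j$. This is $O(\log(2\deg P))$: each degree up to $\log_p\deg P$ contributes at most $1$ to $\sum_jd_j/q_j$, and all larger degrees together contribute at most $1$.

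The total variation distance is $\sum_G\max(\mu_R(G)-\Prob(M_X\simeq_RG),0)$. Take $\delta=1/2$ and bound the terms violating \eqref{range} by Markov's inequality. For the others, we may assume that $\log(2\deg P)/n$ is small. Theorem \ref{main} with \eqref{dchoice} then gives relative error $O((d/n)^2)=O(\log(2\deg P)/n)$.
\end{proof}

\section{Fourier analysis of a random map}\label{fouriersec}

In this section $A$ is a small abelian $p$-group, with no module structure.

\subsection{Regular maps}
We begin with a higher moment version of the standard hashing argument.

\begin{lem}\label{sample}
Let $H$ be a finite abelian $p$-group, and let $g:H\to[0,\infty)$ have mean $\bar g$. Let $x\in\Z_p^J$ be $\ep$-balanced, and let $F\in H^J$ be uniform. For $1\le s\le|J|$,
\[\E_F\Bigl(\E_x\,g\Bigl(\sum_{i\in J}x_iF_i\Bigr)\Bigr)^s\le\bigl(\bar g+e^{-h(|J|-s)}\max g\bigr)^s.\]
\end{lem}

\begin{proof}
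Expand the power using independent copies $x^1,\dots,x^s$ of $x$. Call a copy new if modulo $p$ it is not in the span of the earlier ones. For fixed copies, the sums attached to the new ones are independent and uniform in $H$. So the expectation over $F$ is at most a product with a factor $\bar g$ for each new copy and $\max g$ for each other copy. Given the earlier copies, a copy fails to be new with probability at most $e^{-h(|J|-s)}$, as in \eqref{odl}.
\end{proof}

\begin{lem}\label{regular}
There is $c_0>0$ such that all but a proportion $e^{-c_0n^2}$ of the maps $F\in\Hom(A,\T^n)$ are \textbf{regular}, in the following sense. For every subgroup $S\subset A$ containing all $a$ with $F(a)$ very low,
\[|f_{F,j}(b)-f_{F|_S,j}(b|_S)|\le e^{-c_0n}\quad\text{for all }j\text{ and }b.\]
\end{lem}

\begin{proof}
By a union bound it suffices to treat one column $x$. Let $F$ be uniform. For $I\subset[n]$, put
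\[\varphi_I(a):=\E_x\,\mathbf e\Bigl(\sum_{i\in I}x_iF_i(a)\Bigr),\qquad f_I(b):=|A|\Prob_x\Bigl(\sum_{i\in I}x_iF_i=b\Bigr)=\sum_{a\in A}\varphi_I(a)\mathbf e(-b(a)).\]
Partition $[n]$ into blocks $J_0,\dots,J_N$ of sizes between $\delta n/10$ and $\delta n/5$, with $N$ depending only on $\delta$. Put
\[I_0:=[n]\setminus J_0,\qquad s:=\lfloor\delta n/20\rfloor,\qquad\omega:=\min(p^{-2u}\gamma,\delta h/100),\qquad\kappa:=\omega/N.\]

Let $I$ be $I_0$ or some $I_0\setminus J_\nu$. Then $|I|-s\ge(1-\delta/2)n$, so Lemma \ref{sample} with $g=|A|\one_{\{b\}}$ gives $\E_Ff_I(b)^s\le2^s$. Thus, outside an event of probability $e^{-cn^2}$, we have $f_I\le e^{\kappa n}$ for all these $I$. By Parseval's identity, $\sum_a|\varphi_I(a)|^2\le e^{\kappa n}$ in that case. Fix such a tuple $(F_i)_{i\in I_0}$.

The set $L:=\{a:|\varphi_{I_0}(a)|\ge e^{-\omega n}\}$ has at most $e^{3\omega n}$ elements. Hence
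\[g(b):=f_{I_0}(b)-\sum_{a\in L}\varphi_{I_0}(a)\mathbf e(-b(a))\]
satisfies $|g|\le2e^{3\omega n}$. For $a\notin L$, there is $\nu\ge1$ with $|\varphi_{J_\nu}(a)|\le e^{-\kappa n}$. So the mean of $|g|^2$ is at most
\[\sum_{\nu=1}^Ne^{-2\kappa n}\sum_a|\varphi_{I_0\setminus J_\nu}(a)|^2\le Ne^{-\kappa n}.\]
Now apply Lemma \ref{sample} to $J_0$ and $|g(b-\cdot)|$. The $s$-th moment there is at most $(\sqrt Ne^{-\kappa n/2}+2e^{-2\omega n})^s\le e^{-\kappa ns/3}$. Outside a further event of probability $e^{-cn^2}$, we therefore have, for all $b$,
\[\Bigl|f_{[n]}(b)-\sum_{a\in L}\varphi_{[n]}(a)\mathbf e(-b(a))\Bigr|=\Bigl|\E_x\,g\Bigl(b-\sum_{i\in J_0}x_iF_i\Bigr)\Bigr|\le e^{-\kappa n/6}.\]
By \eqref{decay}, the terms with $a\in L\setminus S$ contribute at most $e^{3\omega n-4\omega n}$. So $f_{[n]}$ is uniformly within $2e^{-\kappa n/6}$ of a function of $b|_S$. It is then within $4e^{-\kappa n/6}$ of its own average over cosets of $S^\perp$, which is $f_{F|_S,j}(b|_S)$.
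\end{proof}

\subsection{Tame maps}

\begin{defn}
Let $F\in\Hom(A,\T^n)$ be injective. Its \textbf{defect} $\df(F)$ is the largest $r$ such that $F(A)$ contains nonzero low vectors $v_1,\dots,v_r$ for which the sum $\langle v_1\rangle+\dots+\langle v_r\rangle$ is direct. We call $F$ \textbf{tame} if $F(p^uA)$ contains no nonzero low vector, and \textbf{moderate} if $\ex(F)\le e^{c_0n^2/2}$. All three notions depend only on $F(A)$.
\end{defn}

\begin{lem}\label{rare}
The proportion of maps in $\Hom(A,\T^n)$ that are injective with defect at least $r$ is at most $e^{-3\eta nr}$. The proportion that are not flat is at most $2e^{-3\eta n}$.
\end{lem}

\begin{proof}
Let $F$ be uniform. Its restriction to any subgroup is uniform, since $\T$ is divisible. For $a\ne0$, the vector $F(a)$ is uniform on a union of cosets of $\T^n[p]$. By \eqref{few}, it is low with probability at most $e^{\eta n}p^{-n}\le e^{-3\eta n}/|A|$. Elements that generate a direct sum have independent images, so a union bound gives the first claim. A regular $F$ for which $F(a)$ is low only for $a=0$ is flat, by taking $S=0$. This gives the second claim.
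\end{proof}

\begin{prop}\label{tame}
Put $Q:=|A[p^{u+1}]|e^{-hn+\eta n}\le e^{-3\eta n}$, and let $\sum^*$ denote a sum over tame moderate maps. For every $r\ge1$ and every fixed $\alpha>0$,
\begin{align}
\sideset{}{^*}\sum_{\df(F)\ge r}w(F)&\le8(2Q)^r+e^{-c_0n^2/2},\label{t1}\\
\sideset{}{^*}\sum_{F\text{ not flat}}w(F)&\le e^{-2\eta n},\label{t2}\\
\sideset{}{^*}\sum_{|A|\max_j\rho_j(F)\ge e^{\alpha n}}w(F)&\le e^{-c_\alpha n^2}.\label{t3}
\end{align}
In \eqref{t3}, the constant $c_\alpha>0$ and the lower bound on $n$ also depend on $\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{regular}, the moderate maps that are not regular have total weight at most $e^{-c_0n^2/2}$. So let $F$ be tame and regular. Let $S$ be generated by the $a\in A[p^u]$ with $F(a)$ low, and let $s$ be its rank. If $F(a)$ is very low, then $F(p^ua)$ is low, so $p^ua=0$ and $a\in S$. Regularity and \eqref{odl} give $f_{F,j}\le(1+e^{-c_0n})|S|e^{-hs}$, and hence
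\[w(F)\le2|A|^{-n}|S|^ne^{-hsn}.\]
Moreover $S$ has generators $a_1,\dots,a_s$ with low images. For a fixed tuple in $A[p^u]^s$ generating a group $S$, a uniform map sends all the $a_i$ to low vectors with probability at most $e^{\eta ns}|S|^{-n}$, by \eqref{few}. Summing over tuples, the tame regular maps with a given $s$ have total weight at most $2Q^s$. The condition in \eqref{t3} forces $2p^{us}\ge e^{\alpha n}$, so \eqref{t3} follows.

Now suppose $\df(F)\ge r$. Take $r$ elements of $A$ whose images witness this, and let $b_1,\dots,b_{r'}$ be those outside $A[p^u]$. The others lie in $S$, so $s\ge r-r'$. The classes of the $b_i$ in $A/A[p^u]$ still generate a direct sum; let $p^{m_i}$ be their orders. Given the restriction of a uniform map to $A[p^u]$, its values at the $b_i$ are independent and uniform on cosets of $\T^n[p^{m_i}]$. Separating $m_i=1$ from $m_i\ge2$, we see that summing over each $b_i$ multiplies the bound $2Q^s$ by at most
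\[|A[p^{u+1}]|e^{\eta n}p^{-n}+|A|e^{\eta n}p^{-2n}\le2Q.\]
Since $\sum_{r'=0}^r\sum_{s\ge r-r'}2Q^s(2Q)^{r'}\le8(2Q)^r$, we get \eqref{t1}. A regular injective map of defect $0$ is flat, so \eqref{t2} follows from the same bounds with $r=1$.
\end{proof}

\section{Flat maps}\label{flatsec}

We prove Theorem \ref{flat}, so $A=G^\vee$ and all $\lambda_j\le1$. For a function $\Phi$ of $(X,F)$, write
\[\E^\flat\Phi:=\sum_{F\text{ flat}}\E\bigl[\one(F\text{ is equivariant})\,\Phi\bigr].\]
For an equivariant injection $F$, put $N:=A_X/F(A)$ and $y_j:=\dim_{\F_{q_j}}\Hom_R(\F_{q_j},N)$. The module $N$ is a union of finite submodules, so $F$ is an isomorphism exactly when all $y_j$ vanish. Let $c_1:=\min(c_0,\delta h)/4$, and let $\Inj_R$ denote the set of injective $R$-linear maps.

\subsection{Moments of the quotient}

\begin{lem}\label{moments}
If $S=\bigoplus_j\F_{q_j}^{r_j}$ has size at most $e^{c_1n}$, then $\E^\flat|\Inj_R(S,N)|=(1+O(e^{-cn}))\prod_j\lambda_j^{r_j}$.
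\end{lem}

\begin{proof}
For each class in $\Ext^1_R(S,A)$, fix an extension $0\to A\to A^+\to S\to0$. An injection $S\to N$ determines a class by pulling back $A_X\to N$. It is then induced by exactly $|\Hom_R(S,A)|$ equivariant injections $F^+:A^+\to\T^n$ extending $F$. By duality, $|\Ext^1_R(S,A)|/|\Hom_R(S,A)|=\prod_j\lambda_j^{r_j}$. It therefore suffices to show, for each $A^+$, that the expected number of equivariant injections $F^+$ with $F^+|_A$ flat is $1+O(e^{-cn})$.

The group $A^+$ is small. A flat $F^+$ is equivariant with probability $(1+O(ne^{-c_0n}))|A^+|^{-n}$, so by Lemma \ref{rare} the flat maps contribute $1+O(e^{-cn})$. Any other injection with flat restriction to $A$ is tame, because $pA^+\subset A$. It is also moderate, because its excess is at most $2|S|^n$. These maps contribute at most $e^{-2\eta n}$, by \eqref{t2}.
\end{proof}

\begin{lem}\label{large}
For every $j$, we have $\E^\flat\one(y_j>0)=O(q_j^{-1}+e^{-cn})$.
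\end{lem}

\begin{proof}
If $q_j\le e^{c_1n}$, apply Lemma \ref{moments} to $S=\F_{q_j}$. Otherwise put $s:=\lfloor c_1n/\log p\rfloor-1$, so that $s+1\le d_j$.

Let $F$ be flat and equivariant with $y_j>0$, and let $Z:=\ker\tilde F$. The columns of $X-t$ lie in $Z$, and $N$ is dual to the quotient of $Z$ by them. So they do not span $Z\otimes_R\F_{q_j}$. This space has dimension at most $n$ by Lemma \ref{ext}, so the columns are linearly dependent in it. Thus there is an index $i$ with the following property: some nonzero $\psi\in\Hom_R(Z,\F_{q_j})$ kills all columns other than the $i$-th, and every such $\psi$ also kills the $i$-th.

Given only $F$, $i$ and the other $n-1$ columns, choose such a $\psi$. Then $A^+:=(R^n/\ker\psi)^\vee$ contains $A$ with quotient $\F_{q_j}$, and the standard basis of $R^n$ defines an extension $F^+:A^+\to\T^n$ of $F$. Choose also $b\in A^+\setminus A$, and define subgroups
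\[B_\nu:=A+\langle b,tb,\dots,t^{\nu-1}b\rangle.\]
None of these choices involves column $i$. On the event under consideration, $F^+$ is an equivariant injection.

Suppose first that $\rho_i(F^+|_{B_s})\le p^{-s/2}/|A|$. Then $\psi$ kills column $i$ with conditional probability at most $p^{-s/2}/|A|$. The other columns lie in $Z$ with probability at most $2|A|^{1-n}$. Summing over $F$ and $i$, this case contributes at most $2np^{-s/2}$.

In the remaining case, $F^+|_{B_s}$ is tame and moderate, and $|B_s|\rho_i(F^+|_{B_s})>p^{s/2}\ge e^{c_1n/3}$. The groups $A\subset B_s\subset B_{s+1}$ and the map $t:B_s\to B_{s+1}$ are determined up to isomorphism by the element $pb\in A$. By \eqref{almost} and \eqref{t3}, this case contributes at most $|A|p^ne^{-cn^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}
For $0\le\nu\le\log_2d$, let $\mathcal J_\nu:=\{j:d/2^{\nu+1}<d_j\le d/2^\nu\}$. Let $\sigma_{\nu,r}$ and $\bar\sigma_{\nu,r}$ be the $r$-th elementary symmetric functions of the respective multisets
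\[\{q_j^i:j\in\mathcal J_\nu,\ 0\le i<y_j\}\qquad\text{and}\qquad\{\lambda_jq_j^{-i}:j\in\mathcal J_\nu,\ i\ge1\}.\]
By the $q$-binomial theorem and Euler's identity,
\[\sigma_{\nu,r}=\sum_Sa_S|\Inj_R(S,N)|,\qquad\bar\sigma_{\nu,r}=\sum_Sa_S\prod_j\lambda_j^{r_j},\qquad a_S:=\prod_j\frac{q_j^{\binom{r_j}2}}{|\mathrm{GL}_{r_j}(\F_{q_j})|},\]
where $S=\bigoplus_{j\in\mathcal J_\nu}\F_{q_j}^{r_j}$ and $\sum r_j=r$. Put $L:=\lfloor c_1n/(10d\log p)\rfloor\ge1$ and $L_\nu:=2(L+\nu)$. Then $\sum_\nu(L_\nu+1)d/2^\nu\le c_1n/\log p$. So Lemma \ref{moments} gives
\begin{equation}\label{model}
\E^\flat\prod_\nu\sigma_{\nu,s_\nu}=(1+O(e^{-cn}))\prod_\nu\bar\sigma_{\nu,s_\nu}\quad\text{whenever all }s_\nu\le L_\nu+1.
\end{equation}

Let $\chi_\nu$ be the indicator that $y_j=0$ for all $j\in\mathcal J_\nu$, and put $U_\nu:=\sum_{r\le L_\nu}(-1)^r\sigma_{\nu,r}$. If $\chi_\nu=1$, then $U_\nu=1$. Otherwise the first multiset contains $1$, and $U_\nu$ telescopes to the $L_\nu$-th elementary symmetric function of its remaining members. In both cases $0\le U_\nu-\chi_\nu\le\sigma_{\nu,L_\nu+1}$. This gives the Brun--Hooley inequality
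\begin{equation}\label{BH}
0\le\prod_\nu U_\nu-\prod_\nu\chi_\nu\le\sum_\nu\sigma_{\nu,L_\nu+1}\prod_{\nu'\ne\nu}U_{\nu'}.
\end{equation}

There are at most $p^m/m$ monic irreducibles of degree $m$, so $\bar\sigma_{\nu,1}\le2$. Hence $\bar\sigma_{\nu,r}\le2^r/r!$, and
\[\Pi_\nu:=\sum_{r\ge0}(-1)^r\bar\sigma_{\nu,r}=\prod_{j\in\mathcal J_\nu}\prod_{i\ge1}(1-\lambda_jq_j^{-i})\ge e^{-4}.\]
In particular $\Pi':=\prod_\nu\Pi_\nu\ge e^{-4}d^{-6}$. Apply $\E^\flat$ to \eqref{BH} and expand using \eqref{model}. The errors from \eqref{model} total $O(n^{O(1)}e^{-cn})$. The truncations and the right side of \eqref{BH} cause a relative error $O(\sum_\nu\sum_{r>L_\nu}2^r/r!)=O(e^{-L})$. Therefore
\[\E^\flat\prod_\nu\chi_\nu=(1+O(e^{-cn/d}))\Pi'.\]
By Lemma \ref{large}, imposing $y_j=0$ for the remaining $l_d$ indices changes this by $O(l_d(p^{-d}+e^{-cn}))=O(l_de^{-cd}\Pi')$. Finally, $\exp(-4l_dp^{-d})\le\Pi/\Pi'\le1$. Both claims of Theorem \ref{flat} follow.\qed

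\section{Groups of bounded exponent}\label{boundedsec}

Proposition \ref{tame} says nothing about maps of large excess. To treat modules whose rank is proportional to $n$, we need the following bound for such maps.

\begin{prop}\label{bounded}
Fix $m\ge1$ and $\alpha>0$, and let $n$ be large in terms of these as well. If $p^mA=0$ and $|A|\le e^{(1-\delta)hn}$, then
\[\sum_{F\text{ injective},\ \ex(F)\ge e^{\alpha n^2}}w(F)\le\exp\Bigl(-\frac{\eta\alpha n^2}{m\log p}\Bigr).\]
\end{prop}

Throughout this section $0<\beta<\delta$ is fixed, $\tau:=\beta^2/8$, and $n$ is large in terms of all fixed parameters. The letter $H$ denotes an abelian group with $p^mH=0$ and $|H|\le e^{(1-\delta)hn}$. Norms and inner products use counting measure. We write $E_V$ for averaging over the cosets of a subgroup $V$.

\subsection{Almost periods}
We use the following statement. \emph{If $K\ge1$ and $\Sigma\subset H$ has at least $|\Sigma|^3/K$ quadruples with $z_1-z_2=z_3-z_4$, then some coset of a subgroup $V$ with $|V|\le|\Sigma|$ contains at least $(2K)^{-C}|\Sigma|$ elements of $\Sigma$, where $C$ depends only on $p^m$.} Indeed, the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} gives $\Sigma'\subset\Sigma$ with $|\Sigma'|\ge|\Sigma|/K'$ and $|\Sigma'+\Sigma'|\le K'|\Sigma'|$, where $K'=(2K)^{O(1)}$. By \cite[Theorem 1.1]{GGMT}, such a set is covered by $(2K')^{O(p^{3m})}$ cosets of a subgroup of size at most $|\Sigma'|$.

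The next lemma follows the proof of the asymmetric Balog--Szemer\'edi--Gowers theorem in \cite[\S2.6]{TV}.

\begin{lem}\label{period}
Fix $0<\zeta<1$. Let $g:H\to[0,\infty)$ have $\|g\|_2=1$, and put $r(z):=\langle g,g(\cdot+z)\rangle$. If $r(z)\ge\zeta$ for more than $e^{\beta n}$ elements $z$, then there is a subgroup $V$ with $|V|\ge e^{\beta n/2}$ and $\|E_Vg\|_2^2\ge e^{-\tau n}$.
\end{lem}

\begin{proof}
Put $\zeta_0:=\zeta$, $\zeta_{i+1}:=\zeta_i^2/2$ and $\Sigma_i:=\{z:r(z)\ge\zeta_i\}$. For a constant $J$ to be chosen, there is $i<J$ with $|\Sigma_{i+1}|\le p^{n/J}|\Sigma_i|$. For independent uniform $z,z'\in\Sigma_i$, Cauchy--Schwarz gives
\[\E\,r(z-z')=\|\E\,g(\cdot+z)\|_2^2\ge(\E\,r(z))^2\ge\zeta_i^2.\]
So $z-z'\in\Sigma_{i+1}$ with probability at least $\zeta_{i+1}$. By Cauchy--Schwarz again, the statement above applies to $\Sigma_i$ with $K=\zeta_{i+1}^{-2}p^{n/J}$. If $J$ is large enough, we obtain a coset $z_0+V$ with $|V|\le|\Sigma_i|$ that contains at least $e^{-\tau n/2}|\Sigma_i|$ elements of $\Sigma_i$. Then $|V|\ge e^{\beta n/2}$, and
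\[\|E_Vg\|_2^2\ge\langle E_Vg,(E_Vg)(\cdot+z_0)\rangle=\frac1{|V|}\sum_{z\in z_0+V}r(z)\ge\zeta_ie^{-\tau n/2}\ge e^{-\tau n}.\qedhere\]
\end{proof}

\subsection{Reduced tuples}
Fix an $\ep$-balanced $x\in\Z_p^n$. For $F\in H^n$, put $\rho(F):=\max_b\Prob(\sum x_iF_i=b)$. Call $F$ \textbf{reduced} if it generates $H$ and $\rho(F\bmod V)\le|V|^{1-\beta}\rho(F)$ for every subgroup $V$.

\begin{lem}\label{reduced}
If $H$ has rank $s$, then $\sum_{F\text{ reduced}}\rho(F)^n\le e^{2\beta n^2}\bigl(|H|e^{-(1-\beta)hn}\bigr)^s$.
\end{lem}

\begin{proof}
Fix an integer $q\ge2$ with $2e^{-h(q-1)}\le e^{-(1-\beta)hq}$, and define $\zeta$ by $\zeta^{2/q}=e^{-h(q-1)}$. For a nonzero $f:H\to[0,\infty)$, let $g$ be $f^{q/2}$ scaled to have $\|g\|_2=1$, and put $\Sym(f):=\{z:\langle g,g(\cdot+z)\rangle\ge\zeta\}$. If no multiple of $z$ by a unit of $\Z_p$ lies in $\Sym(f)$, then
\begin{equation}\label{contract}
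\|\E f(\cdot-x_iz)\|_q\le e^{-(1-\beta)h}\|f\|_q.
\end{equation}
To see this, expand the $q$-th power using $q$ independent copies of $x_i$. With probability at most $e^{-h(q-1)}$ they are all congruent modulo $p$, and then H\"older's inequality bounds the term by $\|f\|_q^q$. Otherwise two copies differ by a unit, and H\"older's inequality bounds the term by $\zeta^{2/q}\|f\|_q^q$.

Given a reduced $F$, define $f_0,\dots,f_n$ as follows. Start from $f_0:=\one_{\{0\}}$. To obtain $f_i$, set $f:=\E f_{i-1}(\cdot-x_iF_i)$, and prune $f$ repeatedly as long as $\|f\|_q\ge1/(2|H|)$ and $|\Sym(f)|>e^{\beta n}$. To prune $f$, choose $V$ from Lemma \ref{period} by a fixed rule, and replace $f$ by $0$ on
\[Y:=\{y:f(y)\le4e^{\tau n}E_Vf(y)\}.\]
Thus $f_i$ depends only on $F_1,\dots,F_i$. It is bounded pointwise by the probability mass function of $x_1F_1+\dots+x_iF_i$.

By Markov's inequality, the complement of $Y$ has density at most $e^{-\tau n}/4$ in every coset of $V$. So $\|E_V(g\one_{H\setminus Y})\|_2\le e^{-\tau n/2}/2$, and hence $\|g\one_Y\|_2\ge e^{-\tau n/2}/2$. A pruning therefore multiplies $\|f\|_q^q$ by at most $1-e^{-\tau n}/4$. No step increases $\|f\|_q$, so there are $O(qne^{\tau n})$ prunings in total.

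Convolve a piece removed at stage $i$ with the distribution of $\sum_{i'>i}x_{i'}F_{i'}$. Since $F$ is reduced, the result is everywhere at most
\[4e^{\tau n}\rho(F\bmod V)/|V|\le4e^{\tau n}|V|^{-\beta}\rho(F)\le4e^{-3\tau n}\rho(F).\]
It follows that $\|f_n\|_q\ge\max f_n\ge\rho(F)/2\ge1/(2|H|)$. So the norm condition never stopped the pruning, and $|\Sym(f_i)|\le e^{\beta n}$ for every $i$.

Let $I$ be the set of $i$ such that no unit multiple of $F_i$ lies in $\Sym(f_{i-1})$. By \eqref{contract} and \eqref{odl},
\[\rho(F)\le2e^{-(1-\beta)h\max(|I|,s)}.\]
Choosing $F_1,F_2,\dots$ in turn, we see that at most $|H|^{|I|}(p^me^{\beta n})^n$ reduced tuples give a prescribed set $I$. Sum over the $2^n$ sets $I$ and use $|H|e^{-(1-\beta)hn}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $H:=A^\vee$. Since $w(F)\le\max_j\rho_j(F)^n$, it suffices, at the cost of a factor $n$, to fix a column $x$ and to bound $\sum\rho(F)^n$ over the generating tuples $F\in H^n$ with $|H|\rho(F)\ge e^{\alpha n}$.

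For such an $F$, choose a subgroup $K$ maximizing $|K|^{\beta-1}\rho(F\bmod K)$. Then $F\bmod K$ is reduced in $H/K$, and $\rho(F)\le|K|^{\beta-1}\rho(F\bmod K)$. In particular $e^{\alpha n}\le|K|^\beta|H/K|$. So if $\beta$ is small, the rank $s$ of $H/K$ is at least $s_0:=\alpha n/(2m\log p)$. Each tuple in $(H/K)^n$ has $|K|^n$ lifts. By Lemma \ref{reduced}, the tuples with a given $K$ contribute at most
\[|K|^{\beta n}e^{2\beta n^2}\bigl(|H/K|e^{-(1-\beta)hn}\bigr)^s\le e^{O(\beta n^2)}|H/K|^se^{-hns},\]
where the implied constant depends only on $p$.

The subgroup $K^\perp\subset A$ has rank $s$, so it has at least $|H/K|^s/4$ generating $s$-tuples. Hence $\sum_K|H/K|^s\le4|A|^s$, the sum being over $K$ with $H/K$ of rank $s$. The total is at most
\[4ne^{O(\beta n^2)}\sum_{s\ge s_0}e^{-\delta hns}\le\exp\Bigl(O(\beta n^2)-\frac{4\eta\alpha n^2}{m\log p}\Bigr).\]
Now take $\beta$ small in terms of $\alpha$ and $m$.
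\end{proof}

\section{Non-flat maps}\label{nonflatsec}

\subsection{Strategy}
Let $A=G^\vee$, and let $F:A\to\T^n$ be injective. We grow a submodule $B$ on which $F$ is tame. Whenever a low vector obstructs the growth, we cut it off by one linear condition. By Lemma \ref{lifts}(2), a cut costs a factor $|p^uG|$. It also adds one to the defect, which gains a factor $Q$ in \eqref{t1}. The product of these two factors is about $|G|(1-\ep)^n$, which explains the range \eqref{range}.

We first fix constants. Let $0<c_2\le c_0/4$ be an admissible value of $c_\alpha$ in \eqref{t3} for $\alpha=c_0/4$. Put
\[\theta:=c_2/(10h),\qquad r_*:=\lceil\theta n\rceil,\qquad\alpha_*:=\min(\eta\theta,c_0/4).\]
Let $s_m$ be the rank of $p^mG$. Since $\sum_ms_m\le n$ and the harmonic series diverges, there is $m\ge u$, bounded in terms of $p,\ep,\delta$, with $s_m\le\eta\alpha_*n/(2hm\log p)$. Fix this $m$. Then $s_m\le r_*$ and
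\begin{equation}\label{top}
|G|^{s_m}\le\exp\Bigl(\frac{\eta\alpha_*n^2}{2m\log p}\Bigr)\le e^{\alpha_*n^2/2}\le e^{\eta nr_*}.
\end{equation}

\subsection{The cutting procedure}
We maintain submodules $B\subset D$ of $A$ with $F|_B$ tame, starting from $B=A[p^u]$ and $D=A$. We repeat the following step until $B=D$ or until $r_*$ cuts have been made.

Let $\ell$ be minimal with $D[p^\ell]\not\subset B$; this is the \textbf{level} of the step. Choose a submodule $B^+$ with $B\subset B^+\subset B+D[p^\ell]$ and $B^+/B$ simple.
\begin{itemize}
\item If $F|_{B^+}$ is tame, \textbf{accept}: replace $B$ by $B^+$.
\item Otherwise \textbf{cut}: choose $\kappa\in B^\perp\setminus(B^+)^\perp$ and replace $D$ by $D\cap(R\kappa)^\perp$. The new $D$ meets $B^+$ exactly in $B$.
\end{itemize}

All choices are made by rules that do not involve $F$. So the submodules that occur depend only on the \textbf{history}, the sequence of accepts and cuts. There are at most $n$ accepts, so there are at most $(n+1)^{r+1}$ histories with $r$ cuts. Levels never decrease, so $B^+\subset D[p^\ell]$ at a step of level $\ell$.

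\begin{lem}\label{cuts}
Suppose that $r$ cuts have been made.
\begin{enumerate}
\item The module $D^\perp$ is generated by $r$ elements. If a step of level greater than $m$ has been made, then $B^\perp$ is generated by $r+s_m$ elements.
\item We have $\df(F|_B)\ge r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. After a step of level greater than $m$, we have $D[p^m]\subset B$. So $D^\perp\subset B^\perp\subset D^\perp+p^mG$. Thus $B^\perp/D^\perp$ is a subquotient of the group $p^mG$ and has rank at most $s_m$.

(2) Let the $i$-th cut have level $\ell_i$. Let $B_i,B_i^+,D_i$ be the modules just before it, and let $D_i'$ be the module that replaces $D_i$. There is $b_i\in B_i^+$ such that $F(p^ub_i)$ is nonzero and low. Since $F|_{B_i}$ is tame, $b_i\notin B_i$. As $D_i[p^{\ell_i-1}]\subset B_i$, the order of $b_i$ is $p^{\ell_i}$. Also $p^ub_i\in B_i\subset B$. It suffices to show that the sum of the groups $\langle b_i\rangle$ is direct.

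If it is not, there is a relation $\sum_{i'\ge i}a_{i'}p^{\ell_{i'}-1}b_{i'}=0$ with integers $a_{i'}$ and $p\nmid a_i$. The element
\[y:=a_ib_i+\sum_{i'>i}a_{i'}p^{\ell_{i'}-\ell_i}b_{i'}\]
then lies in $D_i[p^{\ell_i-1}]\subset B_i\subset D_i'$. The later elements $b_{i'}$ also lie in $D_i'$. Hence $b_i\in D_i'\cap B_i^+=B_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{nonflat}}
We bound the expected number of non-flat isomorphisms $F:A\to A_X$ in four cases. Each case excludes the earlier ones.

\smallskip
\emph{Case 1: the restriction of $F$ to $A[p^m]$ has excess greater than $e^{\alpha_*n^2}$ or defect at least $r_*$.} By Proposition \ref{bounded} and Lemma \ref{rare}, the possible restrictions have total weight at most
\[\exp\Bigl(-\frac{\eta\alpha_*n^2}{m\log p}\Bigr)+e^{\alpha_*n^2-3\eta nr_*}.\]
The module $A[p^m]^\perp=p^mG$ is generated by $s_m$ elements. By Lemma \ref{lifts}(1) and \eqref{top}, this case contributes at most $e^{-cn^2}$.

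\smallskip
\emph{Case 2: at the end of the procedure, $\ex(F|_B)>e^{c_0n^2/4}$.} Since we are not in Case 1, this bound is first exceeded at an accepted step $B\subset B^+$ of level greater than $m$. By Lemma \ref{cuts}(1), the module $(B^+)^\perp$ is generated by $2r_*$ elements. Choose $b\in B^+\setminus B$ by a fixed rule, and put
\[N_\nu:=B+\langle b,tb,\dots,t^{\nu-1}b\rangle.\]
These subgroups increase from $B$ to $B^+$, with $[N_{\nu+1}:N_\nu]\le p$ and $tN_\nu\subset N_{\nu+1}$. Let $\nu\le n$ be minimal with $\ex(F|_{N_\nu})>e^{c_0n^2/4}$. Then $F|_{N_\nu}$ is tame, and it is moderate by \eqref{mono}. So it is counted in \eqref{t3} with $\alpha=c_0/4$.

Given $X$, the restriction to $N_{\nu+1}$ determines $F|_{B^+}$ by equivariance. Sum over histories and $\nu$, and use \eqref{almost} and Lemma \ref{lifts}(1). This case contributes at most
\[e^{O(n\log n)}|G|^{2r_*}p^ne^{-c_2n^2}\le e^{-c_2n^2/2}.\]

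\smallskip
\emph{Case 3: no cut is made.} Then the procedure ends with $B=A$, so $F$ is tame, moderate and not flat. By \eqref{t2}, this case contributes at most $e^{-2\eta n}$.

\smallskip
\emph{Case 4: exactly $r$ cuts are made, where $1\le r\le r_*$.} Fix the history, and hence the final module $B\supset A[p^u]$. The map $F|_B$ is tame and moderate, and it has defect at least $r$ by Lemma \ref{cuts}(2).

If $r<r_*$, then $B=D$, so $B^\perp$ is generated by $r$ elements. If $r=r_*$, then some step has level greater than $m$. Otherwise $B\subset A[p^m]$ and we would be in Case 1. So $B^\perp$ is then generated by $r+s_m$ elements. In either situation, Lemma \ref{lifts}(2), \eqref{top} and \eqref{t1} bound the contribution of this history by
\[e^{o(n)}e^{\eta nr}|p^uG|^r\bigl(8(2Q)^r+e^{-c_0n^2/2}\bigr),\qquad\text{where }Q\le|G/p^{u+1}G|\,e^{-hn+\eta n}.\]
The sizes $|p^iG/p^{i+1}G|$ do not increase with $i$, so $|p^uG/p^{u+1}G|\le|G|^{1/(u+1)}\le|G|^{\delta/2}$. By \eqref{range},
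\[|p^uG|\,Q\le|G|^{1+\delta/2}e^{-hn+\eta n}\le e^{-3\eta n}.\]
Also $e^{\eta nr}|p^uG|^r\le e^{2hnr_*}\le e^{c_0n^2/4}$. Summing over histories, this case contributes at most
\[e^{o(n)}\sum_{r=1}^{r_*}(n+1)^{r+1}\bigl(8(2e^{-2\eta n})^r+e^{-c_0n^2/4}\bigr)\le e^{-\eta n}.\]
This proves Theorem \ref{nonflat}, and with it Theorem \ref{main}.\qed

\end{document}
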